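\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage[round]{natbib}
\usepackage[noend]{algpseudocode}
\usepackage{algorithm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\dsum}{d_{\text{sum}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bad}{\operatorname{bad}}
\newcommand{\inw}{\operatorname{in}}
\newcommand{\ear}{\textsc{Expanding Approvals Rule}\xspace}
\newcommand{\sct}{\textsc{Second-Choice Transfers}\xspace}

\title{Optimal Proportional Representation in Metric Spaces from Rankings under Small Resource Augmentation}
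\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A committee in a metric space is $(\alpha,\gamma)$-proportionally representative if every coalition that is $\alpha$ times as large as needed to deserve $t$ seats is served within a factor $\gamma$ of its best $t$ candidates. Kalayci, Kempe and Kher introduced this notion and showed that the \ear, which sees only the voters' rankings, achieves $\gamma \approx 1+6.71\cdot\frac{\alpha}{\alpha-1}$.

We determine the optimal factor when the augmentation $\alpha$ is small. For $1<\alpha\le 21/20$, it is exactly $\frac{\alpha+1}{\alpha-1}$. A deterministic polynomial-time rule attains this factor from rankings, and knowing all distances does not allow a better one.

We also give a single ordinal rule that achieves $\gamma=1+2\cdot\frac{\alpha}{\alpha-1}$ for all $1<\alpha\le 6/5$ simultaneously. It does so in the stronger sense, also established by Kalayci et al.\ for their bound, in which the whole coalition shares one set of $t$ representatives. In that sense, this factor is exactly optimal among ordinal rules. For all larger $\alpha$, our bounds determine the optimal factor up to an additive constant.
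\end{abstract}

\section{Introduction}

Choosing a few representatives for a large population is a basic task in elections, facility location and data summarization. A natural demand is proportionality: a group making up a given share of the population should be served about as well as if it had chosen that share of the representatives itself. \citet{KKK} formalized this demand for voters and candidates in a metric space. Their definition has two parameters. Coalitions must be larger than their proportional share by a factor $\alpha>1$, and their cost may exceed that of their best alternative by a factor $\gamma$.

The case closest to true proportionality is that of $\alpha$ near $1$. There, $\gamma$ must grow like $1/(\alpha-1)$, and the known bounds are furthest apart. The main theorem of \citet{KKK} gives $\gamma\approx 1+6.71\cdot\frac{\alpha}{\alpha-1}$ from rankings. \citet{KP25} later improved the proportional fairness constant underlying that proof to $2+\sqrt5$, which corresponds to replacing $6.71$ by $3+\sqrt5\approx5.24$. With known distances, \citet{KKK} obtain $1+3.42\cdot\frac{\alpha}{\alpha-1}$. If, in addition, coalitions deviate only to single candidates, \citet{KP24} obtain $\frac{2\alpha}{\alpha-1}$. The lower bound of \citet{Li} is $\frac1{\alpha-1}$.

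Our first contribution (Theorem~\ref{thm:main}) closes this gap for all $1<\alpha\le 21/20$. The optimal factor is $\frac{\alpha+1}{\alpha-1}$, whether or not the distances are known, and whether or not deviations are limited to single candidates.

The rule behind this result takes $\alpha$ as input. Our second contribution (Theorem~\ref{thm:oblivious}) is a simpler version that does not. It replaces the constant $6.71$ by $2$ for all $\alpha\le 6/5$ at once, which is optimal for the stronger guarantee that the proof of \citet{KKK} provides.

A new rule is needed for both results: we show that the \ear cannot do better than $3+\frac4{\alpha-1}$. Finally, in Section~\ref{sec:large}, we determine the optimal factor up to an additive constant for every $\alpha$. We do not determine it exactly for $\alpha>21/20$.

\section{The Fairness Concepts}

A set $V$ of $n$ voters and a set $C$ of $m$ candidates lie in a pseudo-metric space with distance $d$. A \emph{committee} is a set $R\subseteq C$ of size $k<m$, and $p=\ceil{n/k}$ is the Hare quota. We write $\dsum(X,Y)=\sum_{x\in X,y\in Y}d(x,y)$ and omit braces around singletons.

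\begin{definition}[\citealp{KKK}]
A committee $R$ is \emph{$(\alpha,\gamma)$-proportionally representative} if for every integer $t\ge1$, every $S\subseteq V$ with $|S|\ge t\alpha p$, and every $C'\subseteq C$ with $|C'|=t$,
\[
\sum_{v\in S}\ \min_{R'\subseteq R,\,|R'|=t}\dsum(v,R')\ \le\ \gamma\cdot\dsum(S,C').
\]
We call $R$ \emph{strongly} $(\alpha,\gamma)$-proportionally representative if, for all such $t,S,C'$,
\[
\min_{R'\subseteq R,\,|R'|=t}\dsum(S,R')\ \le\ \gamma\cdot\dsum(S,C').
\]
\end{definition}

The strong property implies the first one, and it is what \citet{KKK} prove for the \ear. Both properties are preserved when $\alpha$ increases. Keeping only the constraints with $t=1$ in the first property gives the \emph{$(\alpha,\gamma)$-core} of \citet{Li}. A simple star example gives the following limit. All lower bounds are proved in Appendix~\ref{sec:lower}.

\begin{proposition}\label{prop:star}
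For every $\alpha>1$ and $\gamma<\frac{\alpha+1}{\alpha-1}$, some instance has an empty $(\alpha,\gamma)$-core, and hence no $(\alpha,\gamma)$-proportionally representative committee.
\end{proposition}

\section{The Ordinal Information Model}

Each voter $v$ reports a strict ranking $\succ_v$ of $C$. We write $a\succeq_v b$ if $a\succ_v b$ or $a=b$. A metric is \emph{consistent} with the rankings if $a\succ_v b$ implies $d(v,a)\le d(v,b)$. An \emph{ordinal rule} chooses a committee from $k$ and the rankings alone, and its guarantee must hold for every consistent metric. All rules in this paper are deterministic.

Let $\gamma^*(\alpha)$ be the infimum of all $\gamma$ for which some ordinal rule always returns an $(\alpha,\gamma)$-proportionally representative committee. Define $\gamma^*_{\rm strong}(\alpha)$ in the same way for the strong property.

\begin{proposition}\label{prop:ordinal}
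For every $\alpha>1$, we have $\gamma^*_{\rm strong}(\alpha)\ge 1+2\cdot\frac{\alpha}{\alpha-1}$. For every $\alpha>2$, we have $\gamma^*(\alpha)\ge1+\frac4\alpha>\frac{\alpha+1}{\alpha-1}$.
\end{proposition}

Our proofs fix a candidate $c$ to whom a coalition might deviate, and we then write $d_v=d(v,c)$. Rankings enter through the following consequence of the triangle inequality:
\begin{equation}\label{eq:basic}
a\succeq_v b\quad\Longrightarrow\quad d(v,a)\le d_v+d(c,b)\quad\text{and}\quad d(c,a)\le 2d_v+d(c,b).
\end{equation}

\section{Our Main Results}

For $\alpha$ near $1$, the difficult coalitions consist of slightly fewer than $p$ voters located at a candidate $c$, and a few more voters at distance $1$. The \ear may leave $c$ at distance $4$ from the committee, whereas distance $2$ is the best one can hope for. To reach $2$, our rule detects groups that almost reach the quota. It spends the votes of such a group on other candidates only if it also elects the second choices of enough of the group's members.

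The rule has two versions:
\begin{itemize}
\item The \emph{oblivious} version uses the parameters $\theta=3/5$ and $q=4/5$.
\item The \emph{tuned} version is given $\alpha=1+\delta$ with $0<\delta\le 1/20$. It uses $\theta=q=6/7$ and $L=\frac{5}{4\delta}$.
\end{itemize}
Both work in rounds. They maintain the set $R$ of elected candidates and the set $U$ of \emph{uncovered} voters, and start a new round as long as $|U|\ge p$.

\paragraph{Forming groups.}
At the start of a round, all voters in $U$ are \emph{unattached} and no candidate is \emph{open}. In iteration $\tau=1,\dots,|C\setminus R|$, each unattached voter approves their top $\tau$ candidates in $C\setminus R$. The following two operations are then performed, in any order, until neither applies:
\begin{enumerate}
\item Attach an unattached voter to an open candidate whom they approve.
\item Open a new candidate who is approved by at least $\theta p$ unattached voters, and attach these voters to that candidate.
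\end{enumerate}
Since $|U|\ge p$, every voter in $U$ is attached after the last iteration. Let $W$ be the set of open candidates, $a(v)$ the candidate to whom $v$ is attached, and $N_a$ the \emph{group} of voters attached to $a$.

If some group has at least $p$ voters, the round elects its candidate. Otherwise, $|W|\ge2$, and we use the following notation. The \emph{second choice} $b(v)$ is $v$'s favorite candidate in $W\setminus\{a(v)\}$. The \emph{deficit} of $a\in W$ is $\eps_a=1-|N_a|/p\in(0,1-\theta]$, and $\eps(Y)=\sum_{a\in Y}\eps_a$. In the tuned version, $a$ is \emph{critical} if $\eps_a<\delta^2$. In the oblivious version, no candidate is critical.

\begin{definition}[Transfer]
A \emph{transfer} consists of disjoint sets $X,Y\subseteq W$ with $Y\neq\emptyset$, and a set $P$ of at least $\eps(Y)\,p$ voters $v$ with $a(v)\in X$ and $b(v)\in Y$, such that
\begin{equation}\label{eq:star}
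\text{for each $a\in X$, fewer than $qp$ voters $v\in N_a$ have $b(v)\notin Y$.}
\end{equation}
The transfer is \emph{exact} if $X$ contains no critical candidate and, for each $b\in Y$, exactly $\eps_bp$ voters of $P$ have second choice $b$.
\end{definition}

The tuned version needs a second kind of transfer to handle critical candidates. Let $X\subseteq W$. A voter $v$ with $a(v)\in X$ is \emph{clean} if every prefix of $v$'s ranking of $W\setminus\{a(v)\}$ contains at least $L$ times as many members of $W\setminus X$ as of $X$. In particular, a clean voter has $b(v)\notin X$. For $a\in X$, let
\begin{align*}
\bad_a(X)&=|\{v\in N_a : v\text{ is not clean}\}|,\\
\inw_a(X)&=|\{v\in U : a(v)\in X\setminus\{a\},\text{ and $v$ prefers $a$ to all of }W\setminus X\}|.
\end{align*}

\begin{definition}[Sparse transfer]
In the tuned version, a transfer is \emph{sparse} if all members of $X$ are critical, $Y=W\setminus X$, the set $P$ consists of the clean voters, and every $a\in X$ satisfies
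\begin{equation}\label{eq:sparse}
\bad_a(X)<\theta p\qquad\text{and}\qquad \inw_a(X)\le\frac{\alpha}{\delta}\,\eps_a\,p .
\end{equation}
\end{definition}

\begin{algorithm}[ht]
\caption{\sct}\label{alg}
\textbf{Input:} Rankings $(\succ_v)_{v\in V}$, committee size $k$ (and $\alpha$, in the tuned version)

\textbf{Output:} Committee $R$
\begin{algorithmic}
\State $U\gets V$ and $R\gets\emptyset$.
\While{$|U|\ge p$}
  \State Form the groups $(N_a)_{a\in W}$.
  \If{$|N_a|\ge p$ for some $a\in W$}
    \State Add one such $a$ to $R$, and remove any $p$ voters of $N_a$ from $U$.
  \Else
    \State Find an exact or sparse transfer $(X,Y,P)$ by Lemma~\ref{lem:exist}.
    \State Add $Y$ to $R$, and remove $P\cup\bigcup_{b\in Y}N_b$ from $U$.
  \EndIf
\EndWhile
\State Add arbitrary candidates until $|R|=k$.
\end{algorithmic}
\end{algorithm}

The full rule is Algorithm~\ref{alg}. Voters removed from $U$ are said to be \emph{covered}. Each round covers at least $p$ voters per elected candidate, so the rounds elect at most $n/p\le k$ candidates.

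\begin{theorem}\label{thm:main}
For every $1<\alpha\le21/20$, the tuned version of \sct returns an $\bigl(\alpha,\frac{\alpha+1}{\alpha-1}\bigr)$-proportionally representative committee.
\end{theorem}

\begin{theorem}\label{thm:oblivious}
The oblivious version of \sct returns a committee that is strongly $\bigl(\alpha,\,1+2\cdot\frac{\alpha}{\alpha-1}\bigr)$-proportionally representative for all $1<\alpha\le6/5$ simultaneously. In particular, it is strongly $(\alpha,13)$-proportionally representative for all $\alpha\ge6/5$.
\end{theorem}

By Propositions~\ref{prop:star} and~\ref{prop:ordinal}, both factors are optimal in their ranges.

\begin{corollary}
For $1<\alpha\le21/20$, we have $\gamma^*(\alpha)=\frac{\alpha+1}{\alpha-1}$. This is also the optimal factor when the distances are known, and the optimal factor for the approximate core in either model. For $1<\alpha\le 6/5$, we have $\gamma^*_{\rm strong}(\alpha)=1+2\cdot\frac{\alpha}{\alpha-1}$.
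\end{corollary}

\subsection{Existence of Transfers and Running Time}

There are at most $k$ rounds, and forming the groups takes polynomial time. The next lemma therefore shows that Algorithm~\ref{alg} is well defined and runs in polynomial time. (For the running time of the tuned version, we take $\alpha$ to be rational.)

\begin{lemma}\label{lem:exist}
Suppose that all groups have fewer than $p$ voters. In the oblivious version, there is an exact transfer. In the tuned version, there is an exact or a sparse transfer. In both versions, one can be found in deterministic polynomial time.
\end{lemma}

\begin{proof}
\emph{Exact transfers.} Let $K$ be the set of critical candidates. For disjoint $X\subseteq W\setminus K$ and $Y\subseteq W$, let $P(X,Y)=\{v\in U: a(v)\in X,\ b(v)\in Y\}$ and
\[
F(X,Y)=|P(X,Y)|-\sum_{a\in X}(|N_a|-qp)^+-\eps(Y)\,p,
\]
where $y^+=\max(y,0)$. Suppose that $F(X,Y)>0$. Repeatedly delete from $Y$ any $b$ with $|P(X,\{b\})|<\eps_bp$, and delete from $X$ any $a$ that violates \eqref{eq:star}, that is, has $|P(\{a\},Y)|\le|N_a|-qp$. No deletion decreases $F$, so $P(X,Y)$ and hence $Y$ remain non-empty. When no deletion applies, choosing $\eps_bp$ voters from each $P(X,\{b\})$ gives an exact transfer.

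Now place each non-critical candidate in $X$ independently with probability $x$, and let $Y=W\setminus X$. Since $a(v)\ne b(v)$, a voter with $a(v)\notin K$ lies in $P(X,Y)$ with probability at least $x(1-x)$. Hence
\[
\frac{\E[F]}p\ge\sum_{a\in W\setminus K}\phi(|N_a|/p)-\eps(K),\quad\text{where }\phi(s)=x(1-x)s-x(s-q)^+-(1-x)(1-s).
\]
In the oblivious version, take $x=3/4$. The function $\phi$ is concave, with $\phi(3/5)=1/80$ and $\phi(1)=3/80$. As $K=\emptyset$, we get $\E[F]>0$.

In the tuned version, take $x=1/2$. For $s\ge6/7$, we have $\phi(s)=s/4-1/14\ge1/7\ge1-s$. Thus $\E[F]/p\ge\eps(W)-2\eps(K)$, and an exact transfer exists unless
\begin{equation}\label{eq:mostly}
\eps(W)\le2\eps(K).
\end{equation}

\emph{Sparse transfers.} Assume \eqref{eq:mostly}. Form $X_0$ by including each $a\in K$ independently with probability $4\eps_a$. These probabilities are at most $\xi=4\delta^2\le1/100$. Let
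\[
G=\sum_{a\in X_0}\left(1-\frac{\bad_a(X_0)}{\theta p}-\frac{\delta\,\inw_a(X_0)}{\alpha\,\eps_a\,p}\right).
\]
The first terms sum to $4\eps(K)$ in expectation. To bound the other two, fix a voter $v$ with $a(v)\in K$, and list $W\setminus\{a(v)\}$ as $a_1\succ_va_2\succ_v\cdots$.

Given that $a(v)\in X_0$, the voter $v$ fails to be clean only if more than a $\frac1{L+1}$ fraction of some prefix of this list lies in $X_0$. We use the standard maximal inequality for sample means: if $Z_1,Z_2,\dots$ are i.i.d.\ and non-negative, then $\Pr[\exists j:(Z_1+\dots+Z_j)/j>y]\le\E[Z_1]/y$ for all $y>0$. (This is Doob's inequality for the reverse martingale of sample means; see \citealp{Durrett}.) The indicators of the events $a_j\in X_0$ are dominated by i.i.d.\ Bernoulli variables with mean $\xi$. So the failure probability is at most $(L+1)\xi=5\delta+4\delta^2\le0.26$. Since $|N_a|<p$, the expected sum of the second terms is at most $4\eps(K)\cdot0.26\cdot\frac76\le4\eps(K)\cdot0.304$.

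The voter $v$ contributes to $\inw_{a_j}(X_0)$ only if $a(v),a_1,\dots,a_j$ all lie in $X_0$. This has probability at most $4\eps_{a(v)}\cdot\xi^{j-1}\cdot4\eps_{a_j}$. Summing over $j$ and $v$, the expected sum of the third terms is at most
\[
4\eps(K)\cdot\frac{4\delta}{\alpha(1-\xi)}\le4\eps(K)\cdot\frac4{21}\cdot\frac{100}{99}\le4\eps(K)\cdot0.193 .
\]
Therefore $\E[G]\ge2\eps(K)\ge\eps(W)>0$.

Fix $X_0$ with $G\ge\eps(W)$. Let $X\ne\emptyset$ consist of those $a\in X_0$ whose summand in $G$ is positive, and let $Y=W\setminus X$. Neither $\bad_a$ nor $\inw_a$ increases when $X_0$ shrinks to $X$, so \eqref{eq:sparse} holds. Clean voters have $b(v)\in Y$, and $q=\theta$, so \eqref{eq:star} holds as well. Each group $N_a$ with $a\in X$ has at least $\theta p$ voters and thus a clean one, so $Y\neq\emptyset$. Finally, the number of clean voters is
\[
\sum_{a\in X}\bigl((1-\eps_a)p-\bad_a(X)\bigr)\ \ge\ (G-\eps(X))\,p\ \ge\ \eps(Y)\,p .
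\]
So we have a sparse transfer.

Both random choices can be derandomized by the method of conditional expectations. Every required probability is a product of marginals, except for the probability that a voter is clean. That one is computed by dynamic programming over the length of a prefix and its number of members in $X_0$.
\end{proof}

\subsection{Representatives Near an Omitted Candidate: The Key Lemma}

We first analyze the groups of a single round.

\begin{lemma}\label{lem:round}
Consider a round and a candidate $c$ who was not elected before it. Let $T_3\subseteq T_2\subseteq T_1\subseteq U$ satisfy $|T_1|\ge qp$, $|T_2|\ge\theta p$ and $|T_3|\ge(1-\theta)p$. Let $\rho_3\le\rho_2\le\rho_1$ be such that $d_v\le\rho_h$ for all $v\in T_h$, and put $\Lambda=2(\rho_1+\rho_2+\rho_3)$. Then
\begin{equation}\label{eq:own}
d(v,a(v))\le d_v+4\rho_2\le d_v+\Lambda\qquad\text{for all }v\in U.
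\end{equation}
Moreover, if all groups have fewer than $p$ voters, then one of the following holds.
\begin{enumerate}
\item[(i)] Two distinct open candidates are within distance $\Lambda$ of $c$.
\item[(ii)] Some open candidate $w$ within distance $\Lambda$ of $c$ has $T_1\subseteq N_w$, and $d(c,b(u))\le2d_v+\Lambda$ for all $u\in T_1$ and $v\in U\setminus N_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I=\{a\in C\setminus R: d(c,a)\le2\rho_2\}$. Call a voter \emph{early} if they are attached by the end of iteration $|I|$, and \emph{late} otherwise. By \eqref{eq:basic}, every candidate in $C\setminus R$ that a voter of $T_2$ weakly prefers to $c$ lies in $I$. So each voter of $T_2$ has $c$ among their top $|I|$ candidates in $C\setminus R$. Some voter of $T_2$ is therefore early: otherwise, one of the two operations would still apply to $c$ at the end of iteration $|I|$.

Choose an early voter $u^*$, from $T_3$ if possible and from $T_2$ otherwise, and let $w=a(u^*)$. An early voter $v$ ranks fewer than $|I|$ candidates of $C\setminus R$ above $a(v)$, and so weakly prefers $a(v)$ to some member of $I$. Hence $d(v,a(v))\le d_v+2\rho_2$. In particular, $d(c,w)\le2d_{u^*}+2\rho_2\le\Lambda$.

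A late voter $v$ attached in iteration $\tau$ did not approve $w$ in iteration $\tau-1$, by the end of which $w$ was open. Thus $a(v)\succeq_vw$. For early and late voters alike, we obtain
\begin{equation}\label{eq:all}
d(v,a(v))\le d_v+2d_{u^*}+2\rho_2,\qquad\text{and so}\qquad d(c,a(v))\le2d_v+2d_{u^*}+2\rho_2 .
\end{equation}
As $d_{u^*}\le\rho_2$, this proves \eqref{eq:own}. Now assume that all groups have fewer than $p$ voters.

Suppose that $u^*\notin T_3$, so all of $T_3$ is late. The voters who opened $w$ are early, so $N_w$ has fewer than $(1-\theta)p$ late voters. Hence there is a voter $u\in T_3\setminus N_w$. By \eqref{eq:all}, $d(c,a(u))\le2\rho_3+4\rho_2\le\Lambda$, and (i) holds.

Suppose that $u^*\in T_3$. If there is a voter $u\in T_1\setminus N_w$, then \eqref{eq:all} again gives $d(c,a(u))\le\Lambda$, and (i) holds. Otherwise, $T_1\subseteq N_w$. For $u\in T_1$ and $v\in U\setminus N_w$, we then have $b(u)\succeq_ua(v)$. By \eqref{eq:basic} and \eqref{eq:all}, $d(c,b(u))\le2\rho_1+2d_v+2\rho_3+2\rho_2$, which is (ii).
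\end{proof}

From now on, $R$ is the final committee. Let $\ell=1$ in the oblivious version, and $\ell=1+1/L=1+\frac45\delta$ in the tuned version. Put
\[
(z_0,z_1,z_2,z_3)=(1,\ q,\ \theta,\ 1-\theta).
\]
Given a coalition $S$ and a candidate $c$, order the voters of $S$ by non-decreasing $d_v$. Let $S[y]$ consist of the first $\ceil{yp}$ of them, and let $r(y)=\max_{v\in S[y]}d_v$.

\begin{lemma}[Key Lemma]\label{lem:key}
Let $c\notin R$, let $i\ge1$ be an integer, and let $|S|\ge((i-1)\ell+1)p$. Then at least $i$ members of $R$ are within distance
\[
\Delta_i=2\sum_{h=0}^3r\bigl((i-1)\ell+z_h\bigr)
\]
of $c$.
\end{lemma}

\begin{proof}
Let $S_h=S[(i-1)\ell+z_h]$ and $\rho_h=r((i-1)\ell+z_h)$. With $\Lambda=2(\rho_1+\rho_2+\rho_3)$, we have $\Delta_i=2\rho_0+\Lambda$. Call a candidate \emph{near} if it is within distance $\Delta_i$ of $c$, and suppose that at most $i-1$ near candidates are elected. We show by induction that \emph{each round covers at most $p$ voters of $S_0$ per near candidate that it elects}. At least $|S_0|-(i-1)p\ge p$ voters then remain uncovered at the end, a contradiction.

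Consider a round, and let $i-1-g$ be the number of near candidates elected before it. Then $g\ge0$, and the round elects at most $g$ near candidates. By induction, and because $\ell\ge1$, the sets $T_h=S_h\cap U$ satisfy
\begin{equation}\label{eq:left}
|T_h|\ge\bigl((i-1)\ell+z_h-(i-1-g)\bigr)p\ge(g\ell+z_h)p .
\end{equation}
So Lemma~\ref{lem:round} applies. By \eqref{eq:own}, $a(v)$ is near for every $v\in T_0$. This proves the induction claim unless the round uses a transfer $(X,Y,P)$ with $P\cap T_0\neq\emptyset$. Assume that it does, and let $v^*\in P\cap T_0$.

\emph{Case 1: $g=0$.} We find a near candidate in $Y$, which is a contradiction. If an open candidate other than $a(v^*)$ is within distance $\Lambda$ of $c$, then $b(v^*)\in Y$ is near by \eqref{eq:basic}. Otherwise, (ii) holds with $w=a(v^*)\in X$. By \eqref{eq:star}, some $u\in T_1$ has $b(u)\in Y$. Since $|T_0|\ge p>|N_w|$, there is a voter $v\in T_0\setminus N_w$, and (ii) shows that $b(u)$ is near.

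\emph{Case 2: $g\ge1$, and the transfer is exact.} By \eqref{eq:left}, $T_1$ does not fit into one group, so (i) holds. Then $b(v)$ is near for every $v\in T_0$, by \eqref{eq:basic}. Charge each voter $v\in P$ to $b(v)$, and each other covered voter $v$ to $a(v)$. Every member of $Y$ is charged exactly $p$ times, and voters of $T_0$ are charged only to near candidates. This proves the induction claim.

\emph{Case 3: $g\ge1$, and the transfer is sparse.} We again derive a contradiction. Since $|T_3|\ge p$, we may apply Lemma~\ref{lem:round} with $T_3$ and $\rho_3$ in all three roles. This gives $d(c,a(u))\le2d_u+4\rho_3$ for all $u\in U$. For $h\in\{0,1\}$, let $j_h$ be the number of members of $X$ whose groups meet $T_h$. We make two observations.
\begin{enumerate}
\item[(A)] These $j_h$ groups contain at least $(g/L+z_h)p$ voters of $T_h$. In particular, $j_h\ge1$.

Indeed, every member of $Y$ whose group meets $T_h$ is near. There are thus at most $g$ of them, and (A) follows from \eqref{eq:left}.
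\item[(B)] If $T_{1-h}$ contains a clean voter $v$, then $j_h-1\le g/L$.

We may assume that $j_h\ge2$. At least $j_h-1$ of the $j_h$ candidates differ from $a(v)$. Let $a(u)$, with $u\in T_h$, be the one of these that $v$ ranks last. As $v$ is clean, $v$ prefers at least $L(j_h-1)$ members of $Y$ to $a(u)$. By \eqref{eq:basic}, each of them is within distance $2d_v+2d_u+4\rho_3\le2\rho_0+2\rho_1+4\rho_3\le\Delta_i$ of $c$. Hence $L(j_h-1)\le g$.
\end{enumerate}
The voter $v^*\in T_0$ is clean. By (A) and (B), the $j_1$ groups contain at least $(j_1-1+\theta)p\ge j_1\theta p$ voters of $T_1$. One of them thus contains at least $\theta p$ voters of $T_1$, and by \eqref{eq:sparse}, one of these voters is clean. Now (A) and (B) for $h=0$ show that $j_0$ groups contain at least $j_0p$ voters. This is impossible, as all groups have fewer than $p$ voters.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:oblivious}}

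The following lemma, valid for both versions, turns the Key Lemma into a bound on costs.

\begin{lemma}\label{lem:sum}
Let $|S|=\mu p$ with $\mu\ge(t-1)\ell+1$. Let $M(s)$ be the number of pairs $(i,h)$ with $1\le i\le t$, $0\le h\le3$ and $(i-1)\ell+z_h>s$. Suppose that for all $j\in\{1,\dots,t\}$ and $s\in[0,\mu]$, the quantities
\[
Q=Q_j(s)=\min\{4j,M(s)\}\qquad\text{and}\qquad B=B_j(s)=j(\mu-s)+(t-j)\min\{s,\mu-s\}
\]
satisfy $\mu Q\le\kappa B$. Then for every $C'\subseteq C$ of size $t$, some $R'\subseteq R$ of size $t$ has $\dsum(S,R')\le(1+2\kappa)\,\dsum(S,C')$.
\end{lemma}

\begin{proof}
We may assume that $j=|C'\setminus R|\ge1$. Let $c$ minimize $\dsum(S,c)$ over $C'\setminus R$. Start with $R'=C'\cap R$. For $i=t-j+1,\dots,t$, add a new member of $R$ within distance $\Delta_i$ of $c$. This is possible by Lemma~\ref{lem:key}, since $|R'|=i-1$ at that point. The added candidate costs $S$ at most $\dsum(S,c)+|S|\Delta_i$, so
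\[
\dsum(S,R')\le\dsum(S,C')+\mu p\sum_{i=t-j+1}^t\Delta_i .
\]
Let $s(x)=|\{v\in S:d_v\le x\}|/p$. Then $r(y)>x$ if and only if $y>s(x)$. The sum above consists of $4j$ terms of the form $2r(y)$, so it is at most $2\int_0^\infty Q_j(s(x))\,dx$.

Each member of $C'\setminus R$ costs $S$ at least $\dsum(S,c)=p\int_0^\infty(\mu-s(x))\,dx$. For $c'\in C'\cap R$ and $y=d(c,c')$, the triangle inequality gives
\[
\dsum(S,c')\ge\sum_{v\in S}|d_v-y|=p\int_0^ys(x)\,dx+p\int_y^\infty(\mu-s(x))\,dx .
\]
Hence $\dsum(S,C')\ge p\int_0^\infty B_j(s(x))\,dx$. Integrating the inequality $\mu Q\le\kappa B$ completes the proof.
\end{proof}

For $\mu\ge\alpha t$, we will use twice that
\begin{equation}\label{eq:upper}
s\ge\mu/2\quad\Longrightarrow\quad\frac B\mu=t\Bigl(1-\frac s\mu\Bigr)\ge\frac{\alpha t-s}{\alpha}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:oblivious}]
Let $\delta=\alpha-1\le1/5$ and $\mu\ge\alpha t$. We verify the condition of Lemma~\ref{lem:sum} for $\kappa=\alpha/\delta\ge6$. We may assume that $Q\ge1$. The numbers $i-1+z_h$ are distinct multiples of $1/5$, none larger than $t$, and at least $Q$ of them exceed $s$. Therefore $s<t-(Q-1)/5$.
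\begin{itemize}
\item If $s\ge\mu/2$, then \eqref{eq:upper} gives $B/\mu\ge\bigl(\delta t+(Q-1)/5\bigr)/\alpha\ge Q\delta/\alpha$.
\item If $s<\mu/2$ and $Q\le3t$, then $B=j(\mu-2s)+ts\ge\frac Q4(\mu-2s)+\frac Q3s\ge Q\mu/6$.
\item If $Q>3t$, then $s<\frac{2t}5\le\frac{2\mu}{5\alpha}$. So $B\ge\frac Q4(\mu-s)\ge Q\mu\cdot\frac{\delta+3/5}{4\alpha}\ge Q\mu\delta/\alpha$.
\end{itemize}
In all cases, $\mu Q\le\kappa B$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We now consider the tuned version. Let $|S|=\mu p$ with $\mu\ge\alpha t$. The factor to be proved is $\frac{\alpha+1}{\alpha-1}=1+\frac2\delta$.

\paragraph{Deviations to $t\ge2$ candidates.}
We apply Lemma~\ref{lem:sum} with $\kappa=1/\delta\ge20$, and again assume that $Q\ge1$. If $s<\mu/2$, then $B\ge j\mu/2\ge Q\mu/8$, which suffices.

Let $s\ge\mu/2$. The largest of the numbers $(i-1)\ell+z_h$ is
\[
(t-1)\ell+1=\alpha t-\frac{t+4}5\,\delta\le\alpha t-\alpha\delta .
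\]
In non-increasing order, these numbers lie below the largest one by $0,\frac17,\frac17,\frac67,\ell,\ell+\frac17,\ell+\frac17,\ell+\frac67,\dots$. The $Q$th entry of this list is at least $(Q-1)/14\ge(Q-1)\alpha\delta$. As at least $Q$ of the numbers exceed $s$, we get $\alpha t-s\ge Q\alpha\delta$. By \eqref{eq:upper}, $B/\mu\ge Q\delta$, as required.

\paragraph{Deviations to one candidate.}
Here, we must also bound how many voters gain substantially from deviating. Fix a candidate $c$; we may assume that $c\notin R$. Put
\[
D=\min_{w\in R}d(c,w)\qquad\text{and}\qquad e_v=\min_{w\in R}d(v,w)-d_v .
\]
By the triangle inequality, $e_v\le D\le2d_v+e_v$ for every voter $v$. We have to show that $\sum_{v\in S}e_v\le\frac2\delta\sum_{v\in S}d_v$.

Let $T=S[6/7]$, $\rho=r(6/7)$, $\rho'=r(1/7)$ and $\Lambda=4\rho+2\rho'$. In every round that starts with $T\subseteq U$, Lemma~\ref{lem:round} applies with $T_1=T_2=T$, $T_3=S[1/7]$ and this $\Lambda$. Call a voter $v$ \emph{content} if $e_v\le\Lambda$, and \emph{discontent} otherwise.

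\begin{claim}\label{cl:A}
Suppose that all voters in $T$ are discontent. Then there is a set $A\supseteq T$ of fewer than $p$ voters such that $D\le2d_v+\Lambda$ for all $v\notin A$, and at most $|S\setminus A|/\delta$ voters of $S$ are discontent.
\end{claim}

\begin{proof}
Every content voter $v$ satisfies $D\le2d_v+\Lambda$. If no discontent voter is ever covered, let $A$ be the final set $U$. Then fewer than $p$ voters are discontent, while $|S\setminus A|\ge\delta p$, and the claim holds.

Otherwise, consider the first round that covers a discontent voter $v^*$. At its start, $U$ contains all discontent voters, so $T\subseteq U$. By \eqref{eq:own}, a voter $v\in U$ is content if $a(v)$ is elected. So the round uses a transfer $(X,Y,P)$ with $v^*\in P$. We show that (ii) of Lemma~\ref{lem:round} holds with some $w\in X$, and that the bound on discontent voters holds for $A=N_w$. Note that $|S\setminus N_w|\ge(\mu-1+\eps_w)p$.

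Suppose that the transfer is exact. Since $b(v^*)$ is elected and $v^*$ is discontent, \eqref{eq:basic} shows that no open candidate other than $a(v^*)$ is within distance $\Lambda$ of $c$. So (ii) holds with $w=a(v^*)\in X$. As $w$ is not critical and $\mu\ge1+\delta$, we have $\mu-1+\eps_w\ge\mu-1+\delta^2\ge\delta\mu$. Thus even $|S|\le|S\setminus N_w|/\delta$.

Suppose that the transfer is sparse. Let $w$ be any open candidate within distance $\Lambda$ of $c$. Then $w\in X$, since electing $w$ would make every voter content. Each discontent voter $v$ has $a(v)\in X$ and, by \eqref{eq:basic}, prefers $w$ to all of $Y$. By \eqref{eq:sparse}, the number of discontent voters outside $N_w$ is therefore at most $\alpha\eps_wp/\delta<\alpha\delta p<|T|/2$. So $N_w$ contains more than half of $T$, and there is only one such $w$. This rules out (i), so (ii) holds. The total number of discontent voters is at most
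\[
(1-\eps_w)p+\frac\alpha\delta\eps_wp=\frac{(\delta+\eps_w)p}{\delta}\le\frac{|S\setminus N_w|}\delta .
\]

In both cases, $T\subseteq N_w=A$, and by \eqref{eq:star}, $b(u)$ is elected for some $u\in T$. So (ii) gives $D\le2d_v+\Lambda$ for all $v\in U\setminus A$. The voters outside $U$ are content and satisfy the same inequality.
\end{proof}

If some voter in $T$ is content, put $y=\rho$ and $\nu=0$. Otherwise, take $A$ from Claim~\ref{cl:A}, and put $y=\min_{v\in S\setminus A}d_v\ge\rho$ and $\nu=|S\setminus A|/p$. In both cases, $D\le2y+\Lambda$. A content voter has $e_v\le2\rho+\Lambda=8\rho'+6(\rho-\rho')$, and a discontent voter exceeds this bound by at most $2(y-\rho)$. Hence
\[
\frac1p\sum_{v\in S}e_v\le8\mu\rho'+6\mu(\rho-\rho')+\frac{2\nu}\delta(y-\rho).
\]
On the other hand, integrating the number of voters of $S$ with $d_v>x$ over $x$ gives
\[
\frac1p\sum_{v\in S}d_v\ge\Bigl(\mu-\frac17\Bigr)\rho'+\Bigl(\mu-\frac67\Bigr)(\rho-\rho')+\nu(y-\rho).
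\]
Comparing coefficients, it suffices that $\mu(1-4\delta)\ge1/7$ and $\mu(1-3\delta)\ge6/7$. The first inequality is clear. For the second, $\mu(1-3\delta)\ge1-2\delta-3\delta^2\ge0.89>6/7$. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Proportional Representation with Larger Augmentation}\label{sec:large}

For $\alpha>3/2$, a short analysis of the \ear gives a better bound than the factor $13$ of Theorem~\ref{thm:oblivious}. We use the version of \citet{KKK}. In iteration $\tau=1,\dots,m$, the uncovered voters, one at a time, extend their approvals to their top $\tau$ candidates. Whenever $p$ uncovered voters approve an unelected candidate, that candidate is elected and covers them. Any remaining seats are filled arbitrarily. The upper bound below is a direct application of the ball-counting argument of \citet{KP25}.

\begin{proposition}\label{prop:ear}
For every $\alpha>1$, the output of the \ear is strongly $\bigl(\alpha,\,1+4\cdot\frac\alpha{\alpha-1}\bigr)$-proportionally representative. For every $\gamma<3+\frac4{\alpha-1}$, it can fail to be in the $(\alpha,\gamma)$-core.
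\end{proposition}

\begin{proof}
The lower bound is proved in Appendix~\ref{sec:lower}. Let $|S|\ge t\alpha p$ and $|C'|=t$ with $C'\not\subseteq R$, and let $c$ minimize $\dsum(S,c)$ over $C'\setminus R$. Put $\rho=r(t)\le\dsum(S,c)/(|S|-tp)$ and $I=\{a\in C:d(c,a)\le2\rho\}$.

All voters in $S[t]$ rank $c$ among their top $|I|$ candidates. As $c\notin R$, more than $(t-1)p$ of them are covered by the end of iteration $|I|$, by at least $t$ distinct candidates. Each of these candidates is weakly preferred to a member of $I$ by a voter in $S[t]$. By \eqref{eq:basic}, each is within distance $4\rho$ of $c$, and so costs $S$ at most
\[
\dsum(S,c)+4\rho|S|\le\Bigl(1+4\cdot\frac\alpha{\alpha-1}\Bigr)\dsum(S,c).
\]
Completing $C'\cap R$ to size $t$ with such candidates proves the bound.
\end{proof}

\begin{corollary}
For every $\alpha>1$,
\[
1+\frac2{\alpha-1}\ \le\ \gamma^*(\alpha)\ \le\ \gamma^*_{\rm strong}(\alpha)\ \le\ 9+\frac2{\alpha-1}.
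\]
\end{corollary}

\begin{proof}
The lower bound is Proposition~\ref{prop:star}. For the upper bound, use Theorem~\ref{thm:oblivious} when $\alpha\le3/2$, and Proposition~\ref{prop:ear} otherwise.
\end{proof}

\section{Related Work}

\subsection{Clustering, Fairness and Proportionality}

Proportionally fair clustering was introduced by \citet{Chen}; see \citet{CDOa,CDOb} for recent progress. In that notion, every member of a deviating coalition must gain. \citet{Li} compare the coalition's total costs instead, and \citet{KKK} extend this to deviations to several candidates and to the ordinal model. Their paper is the closest to ours. We take from it the model, the definitions, and the accounting in which each elected candidate covers one quota of voters. It leaves open the problem of matching the upper and lower bounds, in both information models. Theorem~\ref{thm:main} does so for proportional representation and the approximate core when $\alpha\le21/20$.

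\citet{KP24} derive clustering guarantees from proportionality axioms. The coalition in Proposition~\ref{prop:star}, with almost a quota of voters at one point and the rest at distance $1$, has the same shape as in their Theorem~4 and in the lower bounds of \citet{KKK}. Comparing a rank threshold with the number of candidates in a ball, as at the start of the proof of Lemma~\ref{lem:round}, is an idea of \citet{KKK} that \citet{KP25} sharpened.

\subsection{Proportionality and Stability in Social Choice}

Our group formation combines the expanding approvals of \citet{AL} with a feature of the \textsc{Greedy Capture} algorithm of \citet{Chen}: open candidates keep absorbing voters. Moving the votes of unelected candidates to second choices is familiar from the Single Transferable Vote \citep{Tideman}.

The bound on $\inw_a$ in \eqref{eq:sparse} limits how many voters prefer an omitted candidate to all elected ones. It is thus a form of the approximate stability of \citet{JMW}, who also alternate random selection with the removal of voters. \citet{Peters} relates such conditions to the cost of a committee for the whole electorate. The proof of Lemma~\ref{lem:exist} uses the standard methods of alteration and conditional expectations \citep{AS}.

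\section{Concluding Remarks and Open Questions}

For small resource augmentation, rankings give the same worst-case guarantee as full knowledge of the metric, namely $\frac{\alpha+1}{\alpha-1}$. We proved this for $\alpha\le21/20$, and Proposition~\ref{prop:ordinal} shows that this factor cannot be achieved from rankings for any $\alpha>2$. We do not know where the formula stops holding, and we have not optimized the threshold $21/20$.

Two further questions remain open. First, can one committee achieve $\frac{\alpha+1}{\alpha-1}$ for all $\alpha$ near $1$ simultaneously? The oblivious rule misses this by an additive $2$. Second, does $\gamma^*_{\rm strong}(\alpha)=1+2\cdot\frac\alpha{\alpha-1}$ hold for every $\alpha>1$? Our lower bound covers the whole range, but the matching upper bound stops at $6/5$.

\begin{thebibliography}{99}

\bibitem[Alon and Spencer(2016)]{AS}
N.~Alon and J.~H. Spencer. \emph{The Probabilistic Method}. Wiley, 4th edition, 2016.

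\bibitem[Aziz and Lee(2020)]{AL}
H.~Aziz and B.~E. Lee. The expanding approvals rule: improving proportional representation and monotonicity. \emph{Social Choice and Welfare}, 54:1--45, 2020.

\bibitem[Charikar and Ramakrishnan(2022)]{CR}
M.~Charikar and P.~Ramakrishnan. Metric distortion bounds for randomized social choice. In \emph{SODA}, 2022.

\bibitem[Chen et~al.(2019)]{Chen}
X.~Chen, B.~Fain, L.~Lyu, and K.~Munagala. Proportionally fair clustering. In \emph{ICML}, 2019.

\bibitem[Cookson et~al.(2026a)]{CDOa}
B.~Cookson, E.~Deltl, and Y.~Oh. Improved lower bounds for proportionally fair clustering. arXiv:2606.07285, 2026.

\bibitem[Cookson et~al.(2026b)]{CDOb}
B.~Cookson, E.~Deltl, and Y.~Oh. Optimally selecting representative agents from a metric space. arXiv:2608.29097, 2026.

\bibitem[Durrett(2019)]{Durrett}
R.~Durrett. \emph{Probability: Theory and Examples}. Cambridge University Press, 5th edition, 2019.

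\bibitem[Jiang et~al.(2020)]{JMW}
Z.~Jiang, K.~Munagala, and K.~Wang. Approximately stable committee selection. In \emph{STOC}, 2020.

\bibitem[Kalayci et~al.(2024)]{KKK}
Y.~H. Kalayci, D.~Kempe, and V.~Kher. Proportional representation in metric spaces and low-distortion committee selection. In \emph{AAAI}, 2024. arXiv:2312.10369.

\bibitem[Kellerhals and Peters(2024)]{KP24}
L.~Kellerhals and J.~Peters. Proportional fairness in clustering: a social choice perspective. In \emph{NeurIPS}, 2024. arXiv:2310.18162.

\bibitem[Kellerhals and Peters(2025)]{KP25}
L.~Kellerhals and J.~Peters. Proportional clustering, the $\beta$-plurality problem, and metric distortion. arXiv:2502.10068, 2025.

\bibitem[Li et~al.(2021)]{Li}
B.~Li, L.~Li, A.~Sun, C.~Wang, and Y.~Wang. Approximate group fairness for clustering. In \emph{ICML}, 2021.

\bibitem[Peters(2026)]{Peters}
J.~Peters. Two observations on metric distortion and Condorcet winning sets. arXiv:2606.14144, 2026.

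\bibitem[Tideman(1995)]{Tideman}
N.~Tideman. The single transferable vote. \emph{Journal of Economic Perspectives}, 9(1):27--38, 1995.

\end{thebibliography}

\appendix

\section{Lower-Bound Examples}\label{sec:lower}

\subsection{Lower Bound with Known Distances}

\begin{proof}[Proof of Proposition~\ref{prop:star}]
Fix a large integer $p$ and $k\ge\ceil{\alpha p}$. Take a star with $k+1$ leaves and edges of length $1$. Each leaf hosts one candidate and $p-1$ voters, and the center hosts $k+1-p$ voters. Then $n=kp$.

Any committee omits some candidate $c$. Let $S$ consist of the voters at $c$ and $f=\ceil{\alpha p}-(p-1)$ voters at the center. The cost of $S$ is $f$ for $c$, and $2(p-1)+f$ for the committee. As $p\to\infty$, the ratio tends to $1+\frac2{\alpha-1}$.
\end{proof}

\subsection{Lower Bounds for Ordinal Rules}

We use metrics of the type introduced by \citet{CR}. Given the rankings and a candidate $c$, let $d^c(v,a)=1$ if $a\succeq_vc$, and $d^c(v,a)=3$ otherwise. Distinct voters are at distance $2$, and so are distinct candidates. This is a consistent metric. It remains consistent if the voters who rank $c$ first are moved to the location of $c$.

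\begin{proof}[Proof of Proposition~\ref{prop:ordinal}]
For the first statement, take $m$ candidates, $k=m-1$, and one voter for each of the $m!$ rankings. Let $h=(m-1)!$ and $m\to\infty$, so that $p=(1+o(1))h$. Let $c$ be the omitted candidate. Use the metric $d^c$, with the $h$ voters who rank $c$ first moved to $c$.

Let $S$ consist of the $\ceil{\alpha p}$ voters who rank $c$ highest. For large $m$, all of them have $c$ among their top $J=\ceil\alpha+1$ candidates. By symmetry, any fixed $w\ne c$ precedes $c$ for at most $J^2h/(m-1)=o(h)$ of them. Hence
\[
\dsum(S,c)=(\alpha-1+o(1))h\qquad\text{and}\qquad\min_{w\ne c}\dsum(S,w)\ge(2+3(\alpha-1)-o(1))h .
\]
This gives $\gamma^*_{\rm strong}(\alpha)\ge3+\frac2{\alpha-1}=1+2\cdot\frac\alpha{\alpha-1}$.

For the second statement, take $g$ blocks, each with $h$ voters and $h$ candidates, and let $k=2g-1$. Voter $i$ of a block ranks the candidates of that block first, in the cyclic order $i,i+1,\dots,i-1$. Some block contains at most one member of the committee. Let $c$ be the cyclic predecessor of that member, or any candidate of the block if there is none. At least $h-1$ voters prefer $c$ to the entire committee.

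Since $\alpha>2$, we have $\ceil{\alpha p}\ge h$. For large $g$, extend $h-1$ of these voters to a coalition of size $\ceil{\alpha p}$. Under $d^c$, its cost ratio is at least $1+2(h-1)/\ceil{\alpha p}$. This tends to $1+4/\alpha$ as $g,h\to\infty$.
\end{proof}

\subsection{Lower Bound for the Expanding Approvals Rule}

\begin{proof}[Proof of the lower bound in Proposition~\ref{prop:ear}]
Fix a large $p$. Let $f=\ceil{\alpha p}-(p-2)$, $h=f(f+1)+2$ and $k=f+1$. The metric is given by the following tree.
\begin{itemize}
\item The root hosts a candidate $c$ and $p-2$ voters.
\item For $j=1,\dots,f$, a voter $v_j$ is joined to the root by an edge of length $1$, and $2j$ dummy candidates are joined to $v_j$ by edges of length $1$. A site $o_j$ with $h$ candidates and $p-1$ voters is joined to $v_j$ by an edge of length $3$.
\item A site $o_0$ with $h$ candidates and two voters is joined to the root by an edge of length $4$.
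\end{itemize}
Then $n=kp$. Ties are broken as follows. All voters order the candidates within a site in the same way. Voter $v_j$ ranks their own dummies first, then $c$, and then the candidates at $o_j$. The root voters rank $c$ first, then all $f(f+1)$ dummies, and then the candidates at $o_0$.

Voter $v_j$ approves $c$ in iteration $2j+1$, and is covered in iteration $2j+2$ by the first candidate at $o_j$. Up to iteration $h$, the voters at a site approve only candidates at that site. So neither $c$ nor any dummy gathers more than $p-1$ uncovered voters, and in iteration $h$ the last seat goes to the first candidate at $o_0$.

The root voters together with $v_1,\dots,v_f$ form a coalition of size $\ceil{\alpha p}$. Its cost is $f$ for $c$, and $4(p-2)+3f$ for the committee. As $p\to\infty$, the ratio tends to $3+\frac4{\alpha-1}$.
\end{proof}

\end{document}
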